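\documentclass[a4paper]{amsart}

\title{Planes and pseudoplanes in finitely homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 03C15. Secondary: 03C45, 05D10, 20B27, 22F50.}
\keywords{Homogeneous structure, pseudoplane, projective plane, rosy theory, one-based, Graham--Rothschild theorem, Eberlein group}

\usepackage{amsmath, amssymb, amsthm, enumerate}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage[hidelinks]{hyperref}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\eq}{\mathrm{eq}}
\newcommand{\cst}{\mathsf{const}}
\newcommand{\inc}{\mathsf{incr}}
\def\mbE{\mathbb{E}}
\def\mcU{\mathcal{U}}

\theoremstyle{plain}
\newtheorem{fact}{Fact}[section]
\newtheorem{theorem}[fact]{Theorem}
\newtheorem{lem}[fact]{Lemma}
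\newtheorem{prop}[fact]{Proposition}
\newtheorem{cor}[fact]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[fact]{Definition}
\newtheorem{question}[fact]{Question}
\newtheorem{example}[fact]{Example}

\numberwithin{equation}{section}

\def\Ind#1#2{#1\setbox0=\hbox{$#1x$}\kern\wd0\hbox to 0pt{\hss$#1\mid$\hss}
\lower.9\ht0\hbox to 0pt{\hss$#1\smile$\hss}\kern\wd0}
\def\ind{\mathop{\mathpalette\Ind{}}}

\begin{document}

\begin{abstract}
We prove that a structure that is homogeneous in a finite relational language cannot interpret an infinite projective plane, an infinite quasigroup, or a structure whose algebraic closure is a non-disintegrated pregeometry. These results follow from a bound, obtained by Ramsey theory, on the number of variables on which an algebraic function with values in a given sort can depend. We then solve the pseudoplane problem for rosy structures: a rosy structure that is interpretable in a finitely homogeneous one has finite rank, is totally trivial, and interprets no pseudoplane. We deduce that its automorphism group is Eberlein.
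\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

A countably infinite structure in a finite relational language is \emph{finitely homogeneous} if every isomorphism between its finite substructures extends to an automorphism. These structures are $\aleph_0$-categorical, and they include the rational order, the random graph, the Henson digraphs and various dense trees. They can be very complicated combinatorially, but they appear to have almost no geometry. The basic theorem in this direction is due to Macpherson~\cite{macGroups}: a finitely homogeneous structure does not interpret an infinite group.

Since the work of Lachlan~\cite{lacTwo}, the usual test for the presence of geometry in an $\aleph_0$-categorical structure has been the following.

\begin{defin}
A \emph{pseudoplane} consists of non-empty sets of points and lines, with an incidence relation, such that every element is incident with infinitely many others, and only finitely many elements are incident with any two distinct ones.
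\end{defin}

Infinite projective planes are pseudoplanes, and whether one of them can be $\aleph_0$-categorical is a well-known open problem. Hrushovski's constructions provide $\aleph_0$-categorical pseudoplanes that are stable or simple (see \cite{wagRelational}). The \emph{pseudoplane problem} asks whether a pseudoplane can be interpreted in a finitely homogeneous structure; see \cite{thoPseudoplane} and the survey \cite{macSurvey}.

The answer is known to be negative in three cases. For stable structures, it follows from the theory developed in \cite{lacStable,chl}. For binary languages, it was proved by Thomas~\cite{thoPseudoplane}. More recently, Baldwin, Freitag and Mutchnik~\cite{bfm} confirmed a conjecture of Koponen by showing that simple, finitely homogeneous structures have finite rank and are one-based. Their proof produces a group, by means of a theorem of Toma\v{s}i\'c and Wagner~\cite{tomwag}, and then appeals to Macpherson's theorem. Outside simple theories, no comparable way of producing a group is available, even from a projective plane.

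In this paper we give an argument that needs no group. Our first result holds for all finitely homogeneous structures. Interpretations may always use parameters.

\begin{theorem}\label{th:i:planes}
None of the following is interpretable in a finitely homogeneous structure:
\begin{enumerate}
\item an infinite projective or affine plane;
\item an infinite quasigroup, or an infinite Steiner system $S(t,b,\aleph_0)$ with $2\leq t<b<\aleph_0$;
\item a semilattice of infinite breadth;
\item a structure on which algebraic closure is a non-disintegrated pregeometry.
\end{enumerate}
\end{theorem}

Our second result solves the pseudoplane problem in the \emph{rosy} case. A theory is rosy if it carries a strict independence relation on its imaginaries \cite{onshuus,adler}. Simple theories are rosy, and so are binary, finitely homogeneous structures \cite[\textsection 7]{simRank}. Thus the next theorem covers the three cases mentioned above. It also goes beyond them in a second respect: the hypothesis concerns only the structure being interpreted, and the homogeneous structure is arbitrary.

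\begin{theorem}\label{th:i:main}
Let $N$ be a rosy structure that is interpretable in a finitely homogeneous structure.
\begin{enumerate}
\item Every sort of $N^\eq$ has finite thorn-rank.
\item Thorn-independence is totally trivial: for finite tuples and finite $C$, if $a\ind_C b$ and $a\ind_C c$, then $a\ind_C bc$.
\item $N$ does not interpret a pseudoplane.
\end{enumerate}
In particular, no finitely homogeneous structure interprets a rosy pseudoplane.
\end{theorem}

We do not settle the problem for all pseudoplanes. A counterexample, if there is one, is not a projective plane, and its own theory is not rosy; see Question~\ref{q:general}.

Our results have a parallel in the work of Ben Yaacov, Ibarluc{\'\i}a and Tsankov~\cite{bit}, who showed that the part of an $\aleph_0$-categorical structure that can be represented on a Hilbert space is one-based, so that Hrushovski's pseudoplane has no such representation. Two features of Hilbert spaces appear in their analysis: an indiscernible sequence is determined by its first two terms, and finiteness of the set of distances bounds the Cantor--Bendixson rank. A homogeneous structure of arity $k$ has the first feature, with $k$ in place of $2$. We show that this again leads to a bound on the rank, and from there to one-basedness. The main theorem of \cite{bit} then turns our result into a statement about unitary representations. Recall that a topological group is \emph{Eberlein} if each of its weakly almost periodic functions is a uniform limit of unitary matrix coefficients.

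\begin{cor}\label{c:i:Eberlein}
If $N$ is as in Theorem~\ref{th:i:main}, then $\Aut(N)$ is Eberlein.
\end{cor}

Both theorems rest on Theorem~\ref{th:grids}, according to which an algebraic function with values in a fixed sort cannot depend on too many freely varying arguments. Given such a function, we produce from a small set of arguments a very large set of values, none of which is algebraic over the others. This creates more types than a finite language allows. The use of a partition theorem to make different configurations agree on all their $k$-tuples goes back to \cite{macGroups}. What allows us to dispense with the group is an order-preserving compression of $k$-tuples, similar to the one used in fusion trees \cite{frewil}. Counting types of indiscernible sequences in order to bound a rank was done for simple theories in \cite{bfm}, and the inductions in Section~\ref{s:rosy} are modelled on Goode's study of trivial stable theories~\cite{goode}.

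\noindent\hrulefill

\section{Preliminaries}

\subsection{Finitely homogeneous structures}

Throughout, $M$ is a finitely homogeneous structure, $G=\Aut(M)$, and $k\geq 2$ is a bound on the arities of the language. We write $[n]=\{0,\dots,n-1\}$, and $G_A$ for the pointwise stabilizer of $A$. Unless we say otherwise, algebraic closure includes imaginaries. A finite tuple of imaginaries is regarded as a single imaginary.

We will use the following consequences of quantifier elimination and $\aleph_0$-categoricity.

\begin{fact}\label{f:homogeneous}\
\begin{enumerate}
\item\label{f:growth} There is a constant $\kappa$ such that $M$ has at most $\exp(\kappa n^k)$ types of $n$-tuples, for all $n\geq 1$.
\item\label{f:arity} The type of a family of elements of $M^r$ is determined by the types of its subfamilies with at most $k$ members.
\item\label{f:acl} Given sorts $X$ and $Y$ of $M^\eq$, there is a finite bound on $|\acl(y)\cap X|$ for $y\in Y$.
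\end{enumerate}
\end{fact}

After naming finitely many parameters, $M$ is still homogeneous in a suitable finite relational language. So when $N$ is interpretable in $M$, we may assume that no parameters are used. Then each sort of $N^\eq$ is a definable subset of a sort of $M^\eq$, the type of a tuple in $M$ determines its type in $N$, and algebraicity in $N$ implies algebraicity in $M$. Moreover, $N$ is $\aleph_0$-categorical, so every countable configuration from an elementary extension of $N^\eq$ has a copy in $N^\eq$.

We also recall Neumann's lemma (see \cite[\textsection 4.2]{hodges}).

\begin{fact}\label{f:Neumann}
Let $H$ be a permutation group and let $F,F'$ be finite subsets of its domain. If every point of $F$ has an infinite orbit, then $gF\cap F'=\emptyset$ for some $g\in H$.
\end{fact}

\subsection{Two partition theorems}

The \emph{pattern} of a $k$-tuple of integers $(t^1,\dots,t^k)$ is the set of pairs $(u,v)$ with $t^u\leq t^v$. Let $\Sigma$ be the finite set of all patterns. We denote the pattern of constant tuples by $\cst$, and that of strictly increasing tuples by $\inc$. The \emph{pattern word} of a $k$-tuple $(j^1,\dots,j^k)$ of elements of $[s]^m$ is the element of $\Sigma^m$ whose $i$-th letter is the pattern of $(j^1_i,\dots,j^k_i)$.

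The following is the product Ramsey theorem \cite[\textsection 5.1]{grs}, applied once for each pattern word.

\begin{fact}\label{f:product}
Given $m$, $s$ and a finite number of colours, there is $s'$ with the following property. For every colouring of the $k$-tuples from $[s']^m$, there are sets $S_i\subset[s']$ of size $s$ such that the colour of a $k$-tuple from $\prod_{i<m}S_i$ depends only on its pattern word.
\end{fact}

A \emph{disjoint sequence} in $[m]$ is a sequence $(F_1,\dots,F_\ell)$ of non-empty, pairwise disjoint subsets of $[m]$ with $\min F_1<\dots<\min F_\ell$. The next statement is the Graham--Rothschild theorem~\cite{grarot} for a one-letter alphabet, applied once for each length.

\begin{fact}\label{f:GR}
Given $\ell_0$, $h$ and a finite number of colours, there is $m$ with the following property. For every colouring of the disjoint sequences in $[m]$ of length at most $\ell_0$, there is a disjoint sequence $(B_1,\dots,B_h)$ such that, among the coloured sequences whose terms are unions of the $B_i$, the colour depends only on the length.
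\end{fact}

\noindent\hrulefill

\section{Algebraic functions of many variables}

\subsection{Irredundant subsets of an algebraic closure}

Let us call a family of imaginaries \emph{irredundant} if none of its members is algebraic over the others. In particular, its members are distinct. Two copies of $\acl(A)$ can be glued along any part of an irredundant set, and this limits the size of such a set. Some care is needed because its elements may have conjugates over $A$.

\begin{lem}\label{l:counting}
Let $A$ be an $n$-tuple from $M$, $n\geq 1$, and let $X$ be a sort of $M^\eq$. Suppose $Y\subset\acl(A)\cap X$ is irredundant and each element of $Y$ has at most $K$ conjugates over $A$. Then
$$|Y|\leq 8\kappa K^2(2n)^k.$$
\end{lem}
\begin{proof}
For $y\in Y$, let $O_y$ be its $G_A$-orbit, and let $O=\bigcup_{y\in Y}O_y$. To each $S\subset Y$ we associate the vector $v(S)\in\{0,\dots,K\}^Y$ given by
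$$v(S)_y=|O_y\cap\acl(S)|.$$
Let $V$ be the set of all these vectors.

We first bound $|V|$ from above. By Fact~\ref{f:Neumann}, there is $g\in G_S$ such that $g(O\setminus\acl(S))$ is disjoint from the finite set $\acl(A)\cap X$. Let $A_S=g^{-1}A$. Since $S\subset\acl(A_S)$, we have $O\cap\acl(A_S)=O\cap\acl(S)$. If $\tp(A,A_S)=\tp(A,A_{S'})$, then some element of $G_A$ sends $A_S$ to $A_{S'}$. It preserves each $O_y$, so $v(S)=v(S')$. Hence $\log|V|\leq\kappa(2n)^k$.

For the lower bound, choose $S$ uniformly at random, and let $\epsilon_y=1$ if $y\in S$ and $\epsilon_y=-1$ otherwise. By irredundancy, $y\notin\acl(S\setminus\{y\})$, so
$$\mbE\big[\epsilon_yv(S)_y\big]=\tfrac12\,\mbE\big[v(S\cup\{y\})_y-v(S\setminus\{y\})_y\big]\geq\tfrac12.$$
We now use the standard estimate for a maximum of Rademacher sums. For $\lambda>0$, Jensen's inequality and the bound $\cosh t\leq e^{t^2/2}$ give
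$$e^{\lambda|Y|/2}\leq\mbE\,e^{\lambda\langle\epsilon,v(S)\rangle}\leq\sum_{v\in V}\mbE\,e^{\lambda\langle\epsilon,v\rangle}\leq|V|\,e^{\lambda^2K^2|Y|/2}.$$
Taking $\lambda=1/(2K^2)$, we obtain $|Y|\leq 8K^2\log|V|$.
\end{proof}

\subsection{A bound on the dimension of grids}

By a \emph{line} of $[s]^m$ we mean a subset obtained by fixing all coordinates but one.

\begin{defin}\label{d:grid}
A sort $X$ of $M^\eq$ \emph{carries grids of dimension $m$} if there are a finite set $C\subset M^\eq$, sorts $Z_i$ for $i<m$, and an integer $K$ with the following property. For every $s$ there are elements $a^i_t\in Z_i$ (for $i<m$, $t<s$) and $x_j\in X$ (for $j\in[s]^m$) such that:
\begin{enumerate}[(i)]
\item $x_j\in\acl(C,a^0_{j_0},\dots,a^{m-1}_{j_{m-1}})$ for all $j$;
\item on each line of $[s]^m$, the map $j\mapsto x_j$ is at most $K$-to-one.
\end{enumerate}
We refer to such a configuration as a \emph{grid of side $s$}.
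\end{defin}

For example, $M^m$ carries grids of dimension $m$. The point of the next theorem is that only $X$ is fixed: the parameters, the sorts $Z_i$ and the bound $K$ may all grow with $m$.

\begin{theorem}\label{th:grids}
For every sort $X$ of $M^\eq$ there is $m$ such that $X$ does not carry grids of dimension~$m$.
\end{theorem}

We isolate the compression used in the proof. Let $d\geq k-1$, order $J=[n]^d$ lexicographically, and let $\mcU$ be the family of subsets of $[d]$ of size $k-1$. For $U\in\mcU$, let
$$h_U\colon J\to[n^{k-1}]$$
send $z$ to the position of the restriction $z|_U$ in the lexicographic order of $[n]^U$.

\begin{lem}\label{l:compression}
For all $z^1<\dots<z^k$ in $J$ there is $U\in\mcU$ such that $h_U(z^1)<\dots<h_U(z^k)$.
\end{lem}
\begin{proof}
Take any $U\in\mcU$ that contains, for each $1\leq u<k$, the first coordinate at which $z^u$ and $z^{u+1}$ differ. That coordinate is also the first at which their restrictions to $U$ differ.
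\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:grids}]
Write $X=M^r/E$ and let $\Theta$ be the finite set of types of $k$-tuples from $M^r$. Put $d=k(k-1)+1$ and let $\mcU$ be as above. We take $m$ from Fact~\ref{f:GR}, with $\ell_0=|\Sigma|$ and $h=|\mcU|+1$, the colours being the functions $\Sigma^\ell\to\Theta$ for $\ell\leq|\Sigma|$.

Suppose that $X$ carries grids of dimension $m$, as witnessed by $C$, $(Z_i)$ and $K$. By Fact~\ref{f:homogeneous}(\ref{f:acl}), we may increase $K$ so that it also bounds the number of conjugates of $x_j$ over the tuple in condition~(i). Fix an integer $n\geq k$ and let $J=[n]^d$. Choose $T>K$ such that the algebraic closure of any $|J|$ elements of $X$ contains fewer than $T$ elements of $X$, and put $s=T|J|$.

Take a grid of very large side and choose a representative $\tilde x_j\in M^r$ of each $x_j$. By Fact~\ref{f:product}, after passing to a subgrid and reindexing, we have a grid of side $s$ and a map $\chi\colon\Sigma^m\to\Theta$ such that
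\begin{equation}\label{eq:canonical}
\tp(\tilde x_{j^1},\dots,\tilde x_{j^k})=\chi(w)\quad\text{whenever }(j^1,\dots,j^k)\text{ has pattern word }w.
\end{equation}

We note that $j\mapsto x_j$ is now injective. Indeed, suppose that $x_j=x_{j'}$ and $j_i<j'_i$ for some $i$. If we replace $j_i$ by $0$ and $j'_i$ by any $t$ with $0<t<s$, the pattern word of $(j,j',\dots,j')$ does not change. By \eqref{eq:canonical}, the equality persists. Thus one value is taken $s-1>K$ times on a line, which is impossible.

Next we colour each disjoint sequence $(F_1,\dots,F_\ell)$, with $\ell\leq|\Sigma|$, by the function that sends $(\sigma_1,\dots,\sigma_\ell)\in\Sigma^\ell$ to $\chi(w)$, where $w$ has the letter $\sigma_u$ on $F_u$ and $\cst$ elsewhere. Fact~\ref{f:GR} yields $|\mcU|+1$ blocks. We call the last one $B_*$, and index the others as $B_U$, $U\in\mcU$. They have the following property.
\begin{itemize}
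\item[$(*)$] Let $w\in\Sigma^m$ be constant on each $B_U$, equal to $\cst$ outside $\bigcup_UB_U$, and equal to $\inc$ on at least one $B_U$. Let $w'$ be obtained from $w$ by writing $\inc$ on $B_*$. Then $\chi(w)=\chi(w')$.
\end{itemize}
To see this, list the letters other than $\cst$ that occur in $w$ as $\sigma_1,\dots,\sigma_\ell$, in order of first occurrence, and let $F_u$ be the set of positions of $\sigma_u$. Passing to $w'$ adds $B_*$ to one of the $F_u$. This does not change its minimum, because $B_*$ is the last block. The two disjoint sequences therefore have the same colour, and evaluating it at $(\sigma_1,\dots,\sigma_\ell)$ gives $(*)$.

For $z\in J$ and $t<s$, let $j(z,t)\in[s]^m$ take the value $h_U(z)$ on $B_U$, the value $t$ on $B_*$, and $0$ elsewhere. We set
$$y_z=x_{j(z,0)}.$$
We claim that, for every strictly increasing map $\tau\colon J\to[s]$,
\begin{equation}\label{eq:same-type}
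\tp\big(x_{j(z,\tau(z))}:z\in J\big)=\tp\big(y_z:z\in J\big).
\end{equation}
Let $z^1<\dots<z^k$ be in $J$. By Lemma~\ref{l:compression}, the pattern word $w$ of the tuple $(j(z^u,0))_u$ satisfies the hypothesis of $(*)$. The pattern word of $(j(z^u,\tau(z^u)))_u$ is the corresponding $w'$. So, by \eqref{eq:canonical}, the associated $k$-tuples of representatives have the same type. By Fact~\ref{f:homogeneous}(\ref{f:arity}), the two full families of representatives have the same type, and \eqref{eq:same-type} follows.

We deduce that $(y_z)_{z\in J}$ is irredundant. Let $\tau$ be the increasing map from $J$ onto the multiples of $T$ in $[s]$, and fix $z\in J$. If we add any of $0,\dots,T-1$ to the single value $\tau(z)$, the map remains strictly increasing. By \eqref{eq:same-type} and injectivity, $x_{j(z,\tau(z))}$ has at least $T$ conjugates over the other members of its family. By the choice of $T$, it is not algebraic over them. Using \eqref{eq:same-type} once more, the same is true of $y_z$.

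On the other hand, all coordinates of the indices $j(z,0)$ are smaller than $n^{k-1}$. Let $A$ be a real tuple consisting of representatives for the elements of $C$ and for the $a^i_t$ with $i<m$ and $t<n^{k-1}$. Its length is at most $cn^{k-1}$, where $c$ does not depend on $n$, and each $y_z$ has at most $K$ conjugates over $A$. By Lemma~\ref{l:counting},
$$n^{k(k-1)+1}=|J|\leq 8\kappa K^2(2c)^k\,n^{k(k-1)}.$$
This fails for large $n$.
\end{proof}

\subsection{Planes, quasigroups and semilattices}

Grids are easy to build from an operation that is defined everywhere, or everywhere off the diagonal.

\begin{prop}\label{p:ternary}
Let $X$ be an infinite set and $R\subset X^3$ a relation, both definable in $M^\eq$ with parameters. Suppose that any two coordinates of a triple in $R$ leave only finitely many possibilities for the third. Then there are distinct $a,b\in X$ such that $R(a,b,c)$ holds for no $c$.
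\end{prop}
\begin{proof}
By $\aleph_0$-categoricity, the number of possibilities is bounded by some $K_0$. If the conclusion fails, we can choose for all distinct $a,b\in X$ an element $a*b$ with $R(a,b,a*b)$. This choice need not be definable, but $a*b$ is algebraic over $a$, $b$ and the parameters. Moreover, $*$ is at most $K_0$-to-one in each argument.

Given $m$ and $s$, we choose the rows $(a^i_t)_{t<s}$ successively. Each row consists of distinct elements of $X$ and avoids the finitely many iterated products formed from the earlier rows. Then
$$x_j=\big(\cdots\big((a^0_{j_0}*a^1_{j_1})*a^2_{j_2}\big)\cdots\big)*a^{m-1}_{j_{m-1}}$$
is defined for all $j\in[s]^m$, and gives a grid with $K=K_0^m$. As $m$ is arbitrary, this contradicts Theorem~\ref{th:grids}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:i:planes}, (1)--(3)]
Proposition~\ref{p:ternary} excludes the graph of an infinite quasigroup. In a Steiner system, fix $t-2$ points and let $X$ be the set of the others. Let $R$ consist of the triples of distinct elements of $X$ that lie in a block together with the fixed points. This relation is excluded in the same way.

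In an infinite projective plane, take three lines through a point $p$, and a point $q$ on none of them. Remove $p$ from the three lines and identify them by projection from $q$. Collinearity of three points, one from each line, is then the graph of an infinite quasigroup. An affine plane interprets its projective completion.

Finally, a semilattice of infinite breadth contains, for all $m$ and $s$, elements $a^i_t$ ($i<m$, $t<s$) none of which lies below the join of the others. The joins $x_j=\bigvee_{i<m}a^i_{j_i}$ are then distinct, so they form a grid. This again contradicts Theorem~\ref{th:grids}.
\end{proof}

Part (4) will be obtained in Corollary~\ref{c:pregeometry}.

\noindent\hrulefill

\section{Rosy structures}\label{s:rosy}

In this section, $N$ is a structure interpretable in $M$. Except in Corollary~\ref{c:pregeometry}, we assume that $N$ is rosy. Types and algebraic closures are now taken in the sense of $N$, inside a large saturated extension of $N^\eq$.

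\subsection{Indiscernible sequences and finiteness of rank}

We use Adler's definition of thorn-independence~\cite{adler}. For $C\subset B$, we have $a\ind_CB$ if for every $B'\supset B$ there is $a'\equiv_Ba$ such that
\begin{equation}\label{eq:thorn}
\acl(Da')\cap\acl(B')=\acl(D)\quad\text{whenever }C\subset D\subset\acl(B').
\end{equation}
In general, $a\ind_CB$ means $a\ind_CBC$. We denote by $\rk(a/C)$ the \emph{thorn-rank}, that is, the foundation rank of $\tp(a/C)$ with respect to thorn-forking extensions. For the following, see \cite{onshuus,ealons,adler}.

\begin{fact}\label{f:rosy}
In a rosy theory, the following hold.
\begin{enumerate}
\item\label{f:calculus} The relation $\ind$ satisfies invariance, monotonicity, base monotonicity, symmetry, transitivity, finite character and extension. It is unaffected by taking algebraic closures, and $a\ind_Ca$ if and only if $a\in\acl(C)$.
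\item\label{f:Morley} Every type over a set $B$ is realized by the terms of an infinite sequence that is indiscernible and independent over $B$. If $\tp(a/BC)$ is finitely satisfiable in $C$, then $a\ind_CB$.
\item\label{f:local} There is a family of finite-valued \emph{local ranks} on types, which are invariant under automorphisms and do not increase under extension. We have $a\ind_CB$ if and only if each local rank takes the same value on $\tp(a/C)$ and $\tp(a/BC)$.
\item\label{f:Lascar} When the ranks involved are finite, $\rk(ab/C)=\rk(a/Cb)+\rk(b/C)$, and $a\ind_CB$ if and only if $\rk(a/BC)=\rk(a/C)$. The types of rank $0$ are the algebraic ones.
\end{enumerate}
\end{fact}

The next proposition gives Theorem~\ref{th:i:main}(1). It is the counterpart of the bound in \cite[\textsection 4]{bit} for the Cantor--Bendixson rank of a weakly compact subset of a Hilbert space, with types of indiscernible sequences taking the place of distances.

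\begin{prop}\label{p:finite-rank}
Let $X$ be a sort of $N^\eq$. There are only finitely many types over $\emptyset$ of indiscernible sequences in $X$, and their number bounds the rank of every type in $X$.
\end{prop}
\begin{proof}
Each such type is realized by a sequence in $N^\eq$. Choose representatives for its terms in $M^r$, where $r$ depends only on $X$. By Ramsey's theorem, we may pass to an infinite subsequence in which all increasing $k$-tuples of representatives have the same type in $M$. By Fact~\ref{f:homogeneous}(\ref{f:arity}), this single type determines the type of the sequence. This proves the first assertion.

Let $p$ be a type in $X$ over a set $B$. Take realizations $(a_i)_{i\leq\omega}$ of $p$, indiscernible and independent over $B$, and put $I=(a_i)_{i<\omega}$. Then $a_\omega\ind_BI$. By indiscernibility, $\tp(a_\omega/BI)$ is finitely satisfiable in $I$, so we also have $a_\omega\ind_IB$. Hence $p$, $\tp(a_\omega/BI)$ and $\tp(a_\omega/I)$ have the same local ranks.

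Thus the family of local ranks of $p$ is determined by the type of $I$ over $\emptyset$. By Fact~\ref{f:rosy}(\ref{f:local}), the members of a chain of thorn-forking extensions have pairwise distinct families of local ranks. The bound follows.
\end{proof}

Rosy theories need not have canonical bases. However, the definition of thorn-forking supplies elements of rank one after an independent change of base, and this will be enough.

\begin{lem}\label{l:rank-one}
Let $C$ be finite, let $b\notin\acl(C)$, and let $w$ be any finite tuple. Then there are a finite $D\supset C$ and $e\in\acl(Db)$ such that $D\ind_Cbw$ and $\rk(e/D)=1$.
\end{lem}
\begin{proof}
Let $n=\rk(b/C)$ and choose $B\supset C$ with $\rk(b/B)=n-1$. There is $B'\supset B$ for which \eqref{eq:thorn} fails for every conjugate of $b$ over $B$. Moving $B'$ over $B$, we may assume that $b\ind_BB'$. We obtain $C\subset D\subset\acl(B')$ and $e\in\acl(Db)\cap\acl(B')$ with $e\notin\acl(D)$, and we may shrink $D$ to be finite. Then
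$$n\geq\rk(b/D)=\rk(e/D)+\rk(b/De)\geq 1+\rk(b/B')=n.$$
So $\rk(e/D)=1$ and $D\ind_Cb$. Finally, move $De$ over $Cb$ so that $D\ind_{Cb}w$, and apply transitivity.
\end{proof}

\subsection{Triviality}

An independence relation allows us to build grids from operations that are only partially defined.

\begin{lem}\label{l:independent}
For every sort $X$ of $N^\eq$ there is $m$ with the following property. If $a^0,\dots,a^{m-1}$ are independent over a finite set $C$ and $x\in X$ is algebraic over $Ca^0\dots a^{m-1}$, then $x$ remains algebraic when one of the $a^i$ is omitted.
\end{lem}
\begin{proof}
Let $m$ be given by Theorem~\ref{th:grids} for the sort of $M^\eq$ that contains $X$, and suppose we have a counterexample. Fix $s$. We replace the $a^i$, one at a time, by rows $(a^i_t)_{t<s}$. We maintain two conditions: the whole family is independent over $C$, and each transversal has the type of $(a^0,\dots,a^{m-1})$ over $C$. At step $i$, let $B$ consist of $C$ and the current family without $a^i$, and choose $s$ realizations of $\tp(a^i/B)$ that are independent over $B$. Since $a^i\ind_CB$, both conditions are preserved.

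For $j\in[s]^m$, let $a_j$ be the corresponding transversal and choose $x_j$ with $a_jx_j\equiv_Ca^0\dots a^{m-1}x$. Suppose $j$ and $j'$ differ in exactly one coordinate, and let $B$ consist of $C$ and the $m-1$ shared entries of $a_j$ and $a_{j'}$. Then $x_j\ind_Bx_{j'}$ and $x_j\notin\acl(B)$, so $x_j\neq x_{j'}$. Realizing these configurations in $N^\eq$, over a fixed copy of $C$, we obtain grids of dimension $m$ and of every side. This contradicts the choice of $m$.
\end{proof}

\begin{prop}\label{p:descent}
Let $C$ be finite, and suppose that $x\ind_Ct$, $y\ind_Ct$ and $\acl(Ctx)=\acl(Cty)$. Then $\acl(Cx)=\acl(Cy)$.
\end{prop}
\begin{proof}
By symmetry, it suffices to refute $y\notin\acl(Cx)$. Let $m$ be given by Lemma~\ref{l:independent} for the sort of $x$. Starting with $x_0=x$, choose $t_i,x_i$ for $1\leq i\leq 2m$ such that
$$x_{i-1}t_ix_i\equiv_C\begin{cases}xty&\text{if $i$ is odd,}\\ ytx&\text{if $i$ is even,}\end{cases}\qquad\text{and}\qquad t_i\ind_{Cx_{i-1}}x_0t_1\dots t_{i-1}.$$
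Since $t_i\ind_Cx_{i-1}$, transitivity shows that $x_0,t_1,\dots,t_{2m}$ are independent over $C$. Also, $x_{i-1}$ and $x_i$ are interalgebraic over $Ct_i$, so $x_i\in\acl(Cx_0t_1\dots t_i)$.

We apply Lemma~\ref{l:independent} to $x_{2m}$ and the $t_i$ of odd index, over the base $Cx_0t_2t_4\dots t_{2m}$. It gives an odd $i$ such that $x_{2m}\in\acl(B)$, where
$$B=C\cup\{x_0\}\cup\{t_l:l\neq i\}.$$
Following the chain backwards from $x_{2m}$, we get $x_i\in\acl(B)$. Following it forwards from $x_0$, we get $x_{i-1}\in\acl(B)$. As $t_i\ind_CB$, we have $t_i\ind_{Cx_{i-1}}B$, and so $x_i\ind_{Cx_{i-1}}B$. Therefore $x_i\in\acl(Cx_{i-1})$. Since $i$ is odd, this says that $y\in\acl(Cx)$.
\end{proof}

At this point we can complete the proof of Theorem~\ref{th:i:planes}.

\begin{cor}\label{c:pregeometry}
Let $N$ be any structure interpretable in $M$. If algebraic closure satisfies exchange on the home sort of $N$, then the resulting pregeometry is disintegrated.
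\end{cor}
\begin{proof}
On real tuples, independence in the pregeometry has the properties listed in Fact~\ref{f:rosy}(\ref{f:calculus}). The two preceding proofs use no other property of $\ind$, and introduce only conjugates of the given tuples. Hence Proposition~\ref{p:descent} holds for real tuples and this notion of independence.

If the pregeometry is not disintegrated, it has a circuit with at least three elements. Take three of them as $x,y,t$ and the others as $C$. The hypotheses of the proposition hold, but $y\notin\acl(Cx)$.
\end{proof}

We return to the rosy case.

\begin{lem}\label{l:prime}
Let $C$ be finite and suppose $\rk(a/C)=1$. If $a\in\acl(Cb_1\dots b_n)$, then $a\in\acl(Cb_i)$ for some~$i$.
\end{lem}
\begin{proof}
It is enough to treat two tuples $b,c$. We use induction on $\rk(b/C)$, the case of rank $0$ being clear. Suppose $a\in\acl(Cbc)$ lies in neither $\acl(Cb)$ nor $\acl(Cc)$. By Lemma~\ref{l:rank-one}, there are a finite $D\supset C$ with $D\ind_Cabc$, and $e\in\acl(Db)$ with $\rk(e/D)=1$. By independence, $a$ lies in neither $\acl(Db)$ nor $\acl(Dc)$.

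We have $\rk(a/De)=1$, $\rk(b/De)<\rk(b/C)$ and $a\notin\acl(Deb)$. The induction hypothesis, over $De$, gives $a\in\acl(Dec)$. It follows that $e\notin\acl(Dc)$. As $a$ and $e$ have rank one over $D$, each of them is independent from $c$ over $D$. By additivity of the rank, they are interalgebraic over $Dc$. Proposition~\ref{p:descent} now yields $a\in\acl(De)\subset\acl(Db)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:i:main}(2)]
Suppose $a\ind_Cb$ and $a\ind_Cc$. We use induction on $\rk(a/C)$, which we may assume is positive. Take a finite $D\supset C$ with $D\ind_Cabc$, and $e\in\acl(Da)$ of rank one over $D$. Then $ae\ind_Db$ and $ae\ind_Dc$. By Lemma~\ref{l:prime}, $e\notin\acl(Dbc)$, that is, $e\ind_Dbc$. By the induction hypothesis, $a\ind_{De}bc$. Hence $a\ind_Dbc$. Together with $a\ind_CD$, this gives $a\ind_Cbc$.
\end{proof}

\subsection{Pseudoplanes and the Eberlein property}

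Both remaining results follow from the next statement, which is a quantitative form of one-basedness.

\begin{theorem}\label{th:one-based}
Let $C$ be finite, let $s\geq 1$, and let $c,a_1,\dots,a_q$ be imaginaries. Suppose that $c$ is algebraic over $C\cup\{a_i:i\in F\}$ for every set $F$ of $s$ indices. Then $c\in\acl(Ca_i)$ for all but at most $(s-1)\rk(c/C)$ indices~$i$.
\end{theorem}
\begin{proof}
We use induction on $\rk(c/C)$. There is nothing to prove in rank $0$. Otherwise, take a finite $D\supset C$ with $D\ind_Cca_1\dots a_q$, and $e\in\acl(Dc)$ of rank one over $D$. By Lemma~\ref{l:prime}, every set of $s$ indices contains one with $e\in\acl(Da_i)$. So, after discarding at most $s-1$ indices, this holds for all of them.

We have $\rk(c/De)=\rk(c/C)-1$. By the induction hypothesis, all but at most $(s-1)(\rk(c/C)-1)$ of the remaining indices satisfy $c\in\acl(Dea_i)=\acl(Da_i)$. Since $c\ind_{Ca_i}D$, these indices satisfy $c\in\acl(Ca_i)$.
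\end{proof}

In an $\aleph_0$-categorical pseudoplane, there is a uniform bound on the number of points common to two distinct lines. Thus Theorem~\ref{th:i:main}(3) is a particular case of the following.

\begin{cor}\label{c:pseudoplane}
Consider an incidence relation between non-empty sets of points and lines, all definable in $N^\eq$ over a finite set $C$. Suppose that, for some $s\geq 1$, any $s$ distinct points lie on only finitely many common lines. Then some line has finitely many points, or some point lies on finitely many lines.
\end{cor}
\begin{proof}
Call a point $p$ of a line $\ell$ \emph{exceptional} for $\ell$ if $\ell\notin\acl(Cp)$. A line is algebraic over $C$ and any $s$ of its points. By Theorem~\ref{th:one-based}, it has only finitely many exceptional points. The set of these points is invariant over $C\ell$, so it is contained in $\acl(C\ell)$.

Suppose the conclusion fails. By Proposition~\ref{p:finite-rank}, we may choose a point $p$ of maximal rank over $C$. It lies on a line $\ell\notin\acl(Cp)$. Then $p$ is exceptional for $\ell$, so $p\in\acl(C\ell)$ and $\rk(\ell/C)>\rk(p/C)$. In turn, $\ell$ has a point $p'\notin\acl(C\ell)$. This point is not exceptional, so $\ell\in\acl(Cp')$ and $\rk(p'/C)>\rk(\ell/C)$. This contradicts the choice of $p$.
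\end{proof}

Let $\varphi(u,v)$ be a stable formula. Given $a$ and $B$, there is a unique global $\varphi$-type that is definable over $\acl(B)$ and consistent with $\tp(a/\acl(B))$. We denote the canonical parameter of its definition by $\Cb_\varphi(a/B)$; see \cite[Ch.~1, \textsection 2]{pillay}. We will use the following result of \cite[\textsection 3.3]{bit}.

\begin{fact}\label{f:BIT}
The automorphism group of an $\aleph_0$-categorical structure is Eberlein if and only if $\Cb_\varphi(a/B)\in\acl(a)$ for all $a$, $B$ and all stable formulas $\varphi$.
\end{fact}

\begin{proof}[Proof of Corollary~\ref{c:i:Eberlein}]
Let $c=\Cb_\varphi(a/B)$ and let $t$ be the corresponding global $\varphi$-type. We recall the usual way of recovering $c$ from conjugates of $a$. Take a model $N_0\supset B$ and a type over $N_0$ that extends both $\tp(a/\acl(B))$ and $t|_{N_0}$. Let $p$ be a global coheir of this type. The $\varphi$-part of $p$ is definable, by stability, and invariant over $N_0$. It is therefore definable over $N_0$, and so equals $t$.

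Let $(a_i)_{i<\omega}$ be a Morley sequence of $p$ over $N_0$. By stability, there is $n$ such that every instance of $\varphi$ takes one of its two truth values at most $n$ times along any infinite indiscernible sequence. Given $b$, we can prolong our sequence by a Morley sequence of $p$ over $N_0b(a_i)_{i<\omega}$, and it remains indiscernible. It follows that $\varphi(a_i,b)$ has the value prescribed by $t$ for all but at most $n$ indices. Thus the definition of $t$ is given by the majority of any $2n+1$ terms, and $c$ is definable over any $2n+1$ terms.

By Theorem~\ref{th:one-based}, $c\in\acl(a_i)$ for some $i$. As $a_i\equiv_ca$, we get $c\in\acl(a)$, and Fact~\ref{f:BIT} applies.
\end{proof}

We end by observing that rosiness cannot be omitted from Theorem~\ref{th:one-based}.

\begin{example}
Consider the set of leaves of the dense, infinitely branching tree, which is homogeneous for the ternary relation $a\wedge b<b\wedge b'$. The nodes of the tree are imaginaries of this structure. Let $c$ be a node and let $(a_i)_{i<\omega}$ be leaves in distinct branches above $c$. Then $c=a_i\wedge a_j$ whenever $i\neq j$, but $c$ is not algebraic over any single $a_i$.
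\end{example}

This example does not yield a pseudoplane in the obvious way, since two comparable nodes have infinitely many leaves above them. Theorem~\ref{th:grids} holds in every finitely homogeneous structure, and rosiness served only to produce grids. A positive answer to the following would therefore settle the pseudoplane problem in full.

\begin{question}\label{q:general}
Suppose that an $\aleph_0$-categorical structure interprets a pseudoplane and has only finitely many types of indiscernible sequences in each sort. Must some sort carry grids of every dimension?
\end{question}

\noindent\hrulefill

\end{document}
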